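\documentclass[11pt]{article}

\usepackage{amsmath,latexsym,amssymb}

\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{theo}{{\bf Theorem}}
\newtheorem{prop}{{\bf Proposition}}
\newtheorem{remark}{{\bf Remark}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\st}{{\rm st}}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\epf}{\hfill $\Box$ \medskip}

\begin{document}

\title{\bf On K\"{u}hnel's inequalities and asymptotically minimal
triangulations of \boldmath{$(S^{k}\times S^{d-k})^{\#g}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-10mm}

\hrule

\bigskip

\noindent {\bf Abstract}

{\small K\"{u}hnel's inequalities extend Heawood's bound to higher
dimensions: an $n$-vertex triangulated $d$-manifold satisfies
$\binom{n-d+k-2}{k+1}\geq\binom{d+2}{k+1}\beta_k$ for $1\leq k<d/2$.
For $k\geq 2$, only sporadic examples are known to attain this bound.
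We prove that it is asymptotically sharp for every $k$, in every fixed
dimension $d\geq 4k+5$. More precisely, as $g\to\infty$, a
vertex-minimal triangulation of $(S^k\times S^{d-k})^{\#g}$ has
$$
(1+o(1))\,\big((d+2)(d+1)\cdots(d+2-k)\,g\big)^{1/(k+1)}
$$
vertices. This is an asymptotic version of the Ringel--Youngs theorem
for handles of arbitrary index. For $d\geq 4r+5$, we also find the
asymptotic vertex number of an arbitrary connected sum of products
$S^k\times S^{d-k}$ with $k\leq r$. It is given by a nested radical.
In consequence, we determine all the asymptotic relations between the
number of vertices and the Betti numbers $\beta_1,\dots,\beta_r$ of
triangulated $d$-manifolds. The triangulations are obtained from a
sphere by surgeries which add no vertices.}

\bigskip

{\small {\em MSC 2020\,:} 57Q15, 05E45, 52B05, 05B40.

{\em Keywords:} Triangulated manifolds; Minimal triangulations;
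Heawood inequalities; Surgery.}

\bigskip

\hrule

\section{K\"{u}hnel's inequalities and combinatorial surgery}

A {\em triangulated $d$-manifold} is a finite simplicial complex
homeomorphic to a closed connected $d$-manifold. It is a {\em
combinatorial manifold} if its vertex-links are PL spheres. For a
triangulable manifold $M$, let $\nu(M)$ be the least number of vertices
in a triangulation of $M$. Betti numbers $\beta_k$ are taken over
$\ZZ_2$. The lower bounds below hold for all triangulated manifolds,
and the examples we construct are combinatorial.

The following bound was conjectured by K\"{u}hnel (see
\cite[Conjecture 18]{lu}). The case $k=1$ is due to Walkup \cite{wa}
and K\"{u}hnel \cite{ku} in dimension four, and to Novik and Swartz
\cite{ns1} in general. The other cases follow from the Lefschetz
property of the vertex-links.

\begin{prop} {\bf (Murai \cite{mu}, Adiprasito \cite{ad}; see also
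\cite{ay}).} \label{P1}
If $X$ is an $n$-vertex triangulated $d$-manifold and $1\leq k<d/2$,
then
\begin{equation} \label{E1}
\binom{n-d+k-2}{k+1}\geq\binom{d+2}{k+1}\beta_k(X).
\end{equation}
\end{prop}

For surfaces, the work of Ringel and Youngs \cite{ri} shows that
Heawood's bound is attained infinitely often. Much less is known about
(\ref{E1}). For $k=1$, its equality cases include K\"{u}hnel's
$(2d+3)$-vertex sphere bundles \cite{ku}, the $15$-vertex $4$-manifold
of Bagchi and Datta \cite{bd}, the $(d^2+5d+5)$-vertex manifolds of
Datta and Singh \cite{ds}, and the examples of Burton, Datta, Singh and
Spreer \cite{bdss}. These constructions give finitely many manifolds in
each dimension. For $k=2$, there are the $12$-vertex triangulations of
$S^2\times S^3$ in \cite{kl}. Klee and Novik \cite{kn} triangulated
each single product $S^k\times S^{d-k}$ with $2d+4$ vertices. But a
combinatorial connected sum of $g$ copies has a number of vertices
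linear in $g$, whereas (\ref{E1}) allows the order $g^{1/(k+1)}$.

We need a form of (\ref{E1}) which involves several Betti numbers at
once. Fix $d$. For a vector $g=(g_1,\dots,g_r)$ of non-negative
integers, put $\rho_{r+1}=0$,
\begin{equation} \label{E2}
\rho_k=\left((k+1)!\binom{d+2}{k+1}g_k+\rho_{k+1}^{\,k+1}\right)^{1/(k+1)}
\qquad (k=r,r-1,\dots,1),
\end{equation}
and $\rho(g)=\rho_1$. The next proposition uses only known methods,
namely the partition complex of Adiprasito and Yashfe \cite{ay}, and
the combination of socle estimates with Macaulay's theorem due to Novik
and Swartz \cite{ns1, ns2}.

\begin{prop}$\!\!\!${\bf .} \label{P2}
If $X$ is an $n$-vertex triangulated $d$-manifold and $d\geq 2r+1$,
then
$$
n\geq\rho\big(\beta_1(X),\dots,\beta_r(X)\big)-r(r+3)/2 .
$$
\end{prop}

\pf Let $\FF[X]$ be the face ring of $X$ over a large field of
characteristic two. Let $\theta=(\theta_1,\dots,\theta_{d+2})$ be
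linear forms with algebraically independent coefficients, and put
$R=\FF[X]/(\theta)$. Let $J$ be the kernel of the map
$R\to\bigoplus_v\FF[\st(v)]/(\theta)$, where $\st$ denotes the closed
star. The variable $x_v$ annihilates the kernel of
$\FF[X]\to\FF[\st(v)]$. Hence $R_1J=0$.

\smallskip

\noindent {\em Claim\,:} $\dim J_{k+1}\geq\binom{d+2}{k+1}\beta_k$ for
$1\leq k\leq r$.

\smallskip

Consider the cochain complex with terms
$C^p=\bigoplus_{\dim\tau=p}\FF[\st(\tau)]$, $p\geq-1$. It splits
according to monomials. The summand belonging to a monomial with
support $\sigma$ is the augmented cochain complex of $\st(\sigma)$,
which is acyclic unless $\sigma=\emptyset$. Tensor $C^{\bullet}$ with
the Koszul complex of $\theta$, and take the part of degree $k+1$. It
follows that the resulting double complex has cohomology
$H^k(X;\FF)\otimes\bigwedge^{k+1}\FF^{d+2}$ in total degree $-1$.

Now take Koszul homology first. The terms of total degree $-1$ are
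$H_i(\theta;C^{i-1})_{k+1}$, $i\geq0$. They vanish for $i\geq2$, since
the stars of non-empty faces are Cohen--Macaulay. The term with $i=1$
is the sum, over the vertex-links, of the kernels of a generic linear
form acting in degree $k$ on a generic Artinian reduction. These links
are homology $(d-1)$-spheres and $2k<d$. So this term vanishes by the
hard Lefschetz theorem in characteristic two \cite{pp, kx}. The part of
the term with $i=0$ which survives in the spectral sequence lies in
$J_{k+1}$. This proves the claim.

Put $c_k=\dim(R/J)_k$, $y_k=(k!\,c_k)^{1/k}$ and $z=\lceil y_k\rceil$.
Then $c_k\leq\binom{z+k-1}{k}$. Factoring out $J_k$ does not change
$R_{k+1}$, so Macaulay's theorem gives
$\dim R_{k+1}\leq\binom{z+k}{k+1}$. With the claim, we get
$$
(k+1)!\binom{d+2}{k+1}\beta_k+y_{k+1}^{\,k+1}\leq(y_k+k+1)^{k+1}.
$$
For $G\geq0$, the function $y\mapsto(G+y^{k+1})^{1/(k+1)}$ is
increasing and $1$-Lipschitz on $y\geq 0$. Hence downward induction
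gives $\rho_k\leq y_k+\sum_{i=k}^r(i+1)$. Finally, $y_1\leq n$. \epf

We next describe the surgery which will be used. Let $1\leq k<d/2$ and
put
$$
q=d+1-k,\qquad I=I_k=\{0,\dots,k\}\times\{0,\dots,q\}.
$$
We regard $I$ as an array with $k+1$ rows and $q+1$ columns. Its chains
in the product order form a simplicial complex $\Sigma$, the {\em
staircase triangulation} of the product of simplices
$\Delta^k\times\Delta^q$. This is a regular triangulation (cf.
\cite[Section 6.2]{drs}). Let $A$ be the subcomplex of chains which
miss a row, and $A'$ the subcomplex of chains which miss a column.
They triangulate the $d$-manifolds $\partial\Delta^k\times\Delta^q$ and
$\Delta^k\times\partial\Delta^q$, and $A\cap A'$ is the boundary of
both. Let $H=H_k$ be the set of chains with exactly one element in each
row. These correspond to the sequences
$0\leq j_0\leq\dots\leq j_k\leq q$, so
$$
|H|=\binom{d+2}{k+1}.
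$$
Given a copy of $A$ in a simplicial complex, we call the images of the
members of $H$ the {\em new sets} of this copy.

\begin{lemma}$\!\!\!${\bf .} \label{L1}
Let a combinatorial $d$-manifold $X$ contain a copy of $A$, none of
whose new sets is a face of $X$. Replacing the facets of $A$ by those
of $A'$ gives a combinatorial $d$-manifold with the same vertices.
Every face created by this replacement meets all the rows.
\end{lemma}

\pf A face of $A'$ which is not in $A$ meets every row. It therefore
contains a new set, and is not a face of $X$. So the complex obtained
is the union of $X\setminus{\rm int}\,A$ and $A'$, and these two PL
manifolds meet exactly in their common boundary. This boundary contains
all the vertices of $A$. \epf

We call this operation {\em surgery along} $A$. For $k=1$, it joins two
facets by a tube, which is a form of Walkup's handle addition. The
relation between lower bound theorems and surgery of higher index is
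discussed in \cite[Section 7]{ns2}. The point to keep in mind is that
one surgery uses up exactly $\binom{d+2}{k+1}$ sets of size $k+1$, and
this is the coefficient in (\ref{E1}).

We shall also use the following three results. The first is unknotting
in the trivial range.

\begin{prop} {\bf (Gugenheim \cite{gu}; see also \cite{hu}).}
\label{P3}
Let $Y$ be a compact polyhedron and $e\geq2\dim Y+2$. Any two PL
embeddings of $Y$ in $S^e$ differ by a PL homeomorphism of $S^e$. If
$Y$ is a disjoint union of discs, the same is true of proper PL
embeddings of $Y$ in the $e$-ball.
\end{prop}

\begin{prop} {\bf (Adiprasito and Pat\'{a}kov\'{a} \cite{ap}).}
\label{P4}
A finite simplicial complex which has a PL embedding in $S^d$ is a
subcomplex of some combinatorial $d$-sphere.
\end{prop}

By starring all the other faces, in order of decreasing dimension, we
may arrange that the subcomplex is induced.

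A hypergraph is {\em linear} if any two of its edges share at most one
vertex. The last result rests on R\"{o}dl's semi-random method
\cite{ro}.

\begin{prop} {\bf (Pippenger and Spencer \cite{ps}).} \label{P5}
Fix $h$ and $\gamma>0$, and let $D$ be sufficiently large. Then every
linear $h$-uniform hypergraph with $E$ edges and maximum degree at most
$D$ has at least $(1-\gamma)E/D$ pairwise disjoint edges.
\end{prop}

\section{Results}

From now on, $r\geq1$ and $d\geq4r+5$ are fixed. For
$g=(g_1,\dots,g_r)$, let $M^d(g)$ be the connected sum which has $g_k$
summands $S^k\times S^{d-k}$ for each $k$.

By Lemma \ref{L1}, to come close to equality in (\ref{E1}) we need a
sphere with many copies of $A$, whose new sets are non-faces and nearly
partition the $(k+1)$-sets of vertices. For $k=1$, a copy of $A$ is
just a pair of disjoint facets. For $k\geq2$, it is a connected
configuration which has to be built into the sphere, and a typical
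$(k-1)$-face has to lie in the order of $n$ such configurations.

We do this in three steps. Lemma \ref{L2} uses convexity to produce a
ball with $O(m)$ vertices which contains a rank $k+1$ lattice of copies
of $A$. The boundary of this ball comes from a complex of bounded size
by subdividing edges into paths. Because of this, many such balls can
be put on the same paths, and completed to a sphere with a number of
extra vertices independent of $m$. This is Lemma \ref{L3}. Lemma
\ref{L4} chooses the balls so that almost no $(k+1)$-set is wasted.

We write $[m]=\{0,1,\dots,m\}$.

\begin{lemma}$\!\!\!${\bf .} \label{L2}
Let $1\leq k\leq r$. There is a lattice
$\Lambda=\Lambda_k\subseteq\ZZ^I$ of rank $k+1$, whose elements are
determined by any $k+1$ of their coordinates, with the following
property. For each $m\geq1$ and each coset $\alpha$ of $\Lambda$ which
meets $[m]^I$, there are combinatorial $d$-balls $B^0$ and $B$ such
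that\,:
\begin{enumerate}
\item[{\rm (a)}] The vertex sets of $B^0$ and $B$ are $I\times\{0,m\}$
and $I\times[m]$ respectively, together with a common set of at most
$4^{|I|}$ auxiliary vertices. The complex $\partial B$ is obtained from
$\partial B^0$ by subdividing each edge $(x,0)(x,m)$ into the path
$(x,0),(x,1),\dots,(x,m)$.
\item[{\rm (b)}] In either ball, a face without auxiliary vertices
misses a row of $I$. Such a face is in the boundary if and only if it
involves at most $k+1$ elements of $I$.
\item[{\rm (c)}] For each $a\in\alpha\cap[m]^I$, the image $A_a$ of $A$
under $x\mapsto(x,a_x)$ is a subcomplex of $B$. No two of these
subcomplexes have a common facet.
\item[{\rm (d)}] Suppose $B$ is a subcomplex of a combinatorial
$d$-manifold $X$, and surgery can be performed successively along $l$
of the $A_a$. Then the result is PL homeomorphic to
$X\#(S^k\times S^{d-k})^{\#l}$.
\end{enumerate}
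\end{lemma}

\pf {\em The points.} Note that $q\geq3k+3$. Let $W$ be the real vector
space of quadruples $w=(f,P,Q,\eta)$, where
\begin{itemize}
\item $f=(f_0,\dots,f_k)$ has sum zero,
\item $P$ and $Q$ are polynomials in one variable, with $\deg P\leq k$
and $\deg Q\leq2k+2$,
\item $\eta=(\eta_0,\dots,\eta_q)$ has $\eta_j=0$ for $j\leq3k+3$.
\end{itemize}
Then $\dim W=k+q+1=d+2$. Put $\kappa_j=0$ for $j\leq2k+2$ and
$\kappa_j=\frac12$ otherwise. Given real numbers $\xi_x$ $(x\in I)$,
define $v(x,z)\in W^*$, for $x=(i,j)\in I$ and $z\in\ZZ$, by
$$
v(x,z)(w)=f_i+Q(\xi_x)-(2z+\kappa_j)P(\xi_x)+\eta_j .
$$
These points lie in the $(d+1)$-dimensional affine space $E$ of
functionals with value $1$ at $(0,0,1,0)$. We regard $W$ as the space
of affine functions on $E$. Restriction to the coordinate $f$ is an
affine map $\pi\colon E\to\RR^k$. It sends all the points of row $i$ to
the $i$th vertex of a simplex $\Delta^k$.

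First take $\xi_{(i,j)}=j$. The $q+1$ functionals
$Q(j)-\kappa_jP(j)+\eta_j$ form a basis of the dual of the space of
triples $(P,Q,\eta)$. Indeed, if they all vanish, then the first $2k+3$
give $Q=0$, the next $k+1$ give $P=0$, and the rest give $\eta=0$. So
the points $v(x,0)$ are the vertices of a product
$\Delta^k\times\Delta^q$. Since $\Sigma$ is regular, there are numbers
$b_x$ such that each facet $\sigma$ of $\Sigma$ has the following
property: the points $v(x,0)$, $x\in\sigma$, are a basis of $W^*$, and
some $w_\sigma\in W$ satisfies
\begin{equation} \label{E3}
v(x,0)(w_\sigma)+b_x\geq0 \mbox{ for all } x\in I,
\mbox{ with equality exactly for } x\in\sigma .
\end{equation}
This property persists under small changes of the $\xi_x$. So we can,
and do, fix {\em distinct rational} numbers $\xi_x$ for which it holds.
Let $\Lambda$ consist of all the integer vectors of the form
$(p(\xi_x))_{x\in I}$, where $p$ is a polynomial of degree at most $k$.
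It has rank $k+1$, and any $k+1$ coordinates determine $p$.

Fix $a^0\in\alpha$, and identify $(x,a)\in I\times[m]$ with the point
$v(x,a-a^0_x)$. For fixed $x$, these points lie in order on a segment
$L_x$. Let $C$ be the convex hull of all the segments.

Let $S\subseteq I$ have $k+1$ elements, and put
$Q_S(\xi)=\prod_{x\in S}(\xi-\xi_x)^2$. The affine function
$w_S=(0,0,Q_S,0)$ vanishes on $L_x$ for $x\in S$, and is positive on
the other segments. The $2k+2$ functionals $P(\xi_x)$, $Q(\xi_x)$,
$x\in S$, are linearly independent, and hence so are the end points of
these $k+1$ segments. Thus {\em the join of any $k+1$ or fewer of the
segments is a simplex, and is a face of $C$}.

\smallskip

\noindent {\em The triangulation.} Give the point $v(x,z)$, $x=(i,j)$,
the height $z(z+\kappa_j)+\varepsilon b_x$, where $\varepsilon>0$ is
small. The heights are strictly convex along the edges $L_x$. So every
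point of $I\times[m]$ is a vertex of the resulting regular subdivision
of $C$. Refine this subdivision to a triangulation ${\cal T}$ without
new vertices.

Let $a\in\alpha\cap[m]^I$, and write
$a_x-a^0_x=\lambda_x=p(\xi_x)$. Let $\sigma$ be a facet of $\Sigma$,
with $w_\sigma=(f,P,Q,\eta)$. Put
$$
w=\big(\varepsilon f,\;p+\varepsilon P,\;
p^2+\varepsilon(Q+2pP),\;\varepsilon\eta\big)\in W .
$$
Expanding, we find that the sum of $v(x,z)(w)$ and the height of
$v(x,z)$ is
$$
(z-\lambda_x)(z-\lambda_x+\kappa_j)-2\varepsilon(z-\lambda_x)P(\xi_x)
+\varepsilon\big(v(x,0)(w_\sigma)+b_x\big).
$$
The first term is at least $\frac12|z-\lambda_x|$. Choose $\varepsilon$
so that $4\varepsilon|P(\xi_x)|<1$ for all $\sigma$ and $x$. By
(\ref{E3}), the sum is then non-negative, and it vanishes exactly when
$x\in\sigma$ and $z=\lambda_x$. The $d+2$ points where it vanishes are
affinely independent, because the dual of the automorphism
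$(f,P,Q,\eta)\mapsto(f,P,Q-2pP,\eta)$ takes $v(x,0)$ to
$v(x,\lambda_x)$. So these points span a facet of ${\cal T}$.

Hence ${\cal T}$ contains the image $\Sigma_a$ of $\Sigma$ under
$x\mapsto(x,a_x)$. Two different complexes $\Sigma_a$ share at most $k$
vertices. As there is at least one $\Sigma_a$, we also see that
$\dim C=d+1$, and that the points outside row $i$ span a facet $G_i$ of
$C$. Let $Z$ be the complex of all the faces of $G_0,\dots,G_k$. Its
carrier is $C\cap\pi^{-1}(\partial\Delta^k)$, and contains every $A_a$.
Call a face of $Z$ {\em small} if it involves at most $k+1$ segments. A
small face is a simplex, and ${\cal T}$ subdivides it as a join of
paths and points.

\smallskip

\noindent {\em The balls.} From an interior point of $C$, subtract a
large multiple of the functional which gives the coefficient of
$\xi^{2k+2}$ in $Q$. After a small perturbation, we get a generic point
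$o\in E$ such that $\pi(o)$ is interior to $\Delta^k$ and every $w_S$
is negative at $o$. The facets of $C$ visible from $o$ form a PL
$d$-ball, and the other facets form a PL $d$-ball $B'$ (cf.
\cite[Lecture 8]{zi}). No $G_i$ is visible, so $Z\subseteq B'$.

Let $F$ be a small face. Some $w_S$ vanishes on $F$. Being non-negative
on $C$, it is a non-negative combination of the affine functions which
define the facets containing $F$. One of these is negative at $o$, so
$F$ lies in a visible facet. Therefore $F\subseteq\partial B'$.

We now modify $B'$ in two stages, each in order of decreasing
dimension. First, star every face of $B'$ which is not in $Z$. Next,
for each face $F$ of $Z$ which lies in $\partial B'$ and is not small,
attach a cone, with a new apex, over the star of $F$ in the current
boundary. This glues on a $d$-ball along a $(d-1)$-ball, and it changes
the boundary by starring $F$. The vertices added in the two stages are
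the auxiliary vertices. There is at most one for each face of $C$, so
there are at most $4^{|I|}$.

The result is a PL $d$-ball whose cells are joins $F*\tau$, where $F$
is a face of $Z$ and $\tau$ is a simplex of auxiliary vertices. (Either
may be empty.) The faces of $Z$ in its boundary are exactly the small
ones. To get $B^0$, triangulate $Z$ without new vertices, and extend by
joins. To get $B$, do the same with the restriction of ${\cal T}$ to
$Z$. Then (a), (b) and (c) hold.

\smallskip

\noindent {\em The topological type.} Identify $\Sigma_a$ with
$\Delta^k\times\Delta^q$, and let $\Delta'$ be a $q$-simplex in the
interior of $\Delta^q$. Up to PL homeomorphism, surgery along $A_a$ is
the same as replacing $\partial\Delta^k\times\Delta'$ by
$\Delta^k\times\partial\Delta'$. The $l$ tubes $\Delta^k\times\Delta'$
are disjoint, and each meets $\partial C$ exactly in
$\partial\Delta^k\times\Delta'$. They are regular neighborhoods of $l$
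proper $k$-discs in the ball $C$. By Proposition \ref{P3}, the closure
of their complement is a boundary connected sum of $l$ copies of
$D^{k+1}\times S^{d-k}$. So the $l$ replacements turn $\partial C$ into
$(S^k\times S^{d-k})^{\#l}$. They take place inside $B'$, and the rest
of $\partial C$ is a ball. Hence they turn $B'$ into this manifold
minus an open ball. Since $B'$ is also a PL ball in $X$, this proves
(d). \epf

Let ${\cal F}$ be a finite set. A {\em frame} of {\em index} $k$ is a
pair $(\varphi,\alpha)$, where $\varphi\colon I_k\to{\cal F}$ is
injective and $\alpha$ is a coset of $\Lambda_k$ which meets
$[m]^{I_k}$. Its {\em support} is the image of $\varphi$. Its balls are
those of Lemma \ref{L2}, with each vertex $(x,a)$ renamed
$(\varphi(x),a)$. Different frames are given disjoint sets of auxiliary
vertices. A set of frames is {\em compatible} if the supports of any
two of them, of indices $k\leq k'$, share at most $k+1$ elements.

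\begin{lemma}$\!\!\!${\bf .} \label{L3}
The balls $B$ of a compatible set of frames are subcomplexes, with no
common facets, of a combinatorial $d$-sphere $X$ such that\,:
\begin{enumerate}
\item[{\rm (a)}] The number of vertices of $X$ outside
${\cal F}\times[m]$ is bounded in terms of $|{\cal F}|$ and $d$ alone.
\item[{\rm (b)}] Every face of $X$ with all its vertices in
${\cal F}\times[m]$ lies in one of these balls.
\end{enumerate}
\end{lemma}

\pf Write $B^0_h$ and $B_h$ for the balls of the frame $h$. Let $U$ be
the union of the complexes $B^0_h$. Let $Y_h$ consist of the boundary
faces of $B^0_h$ without auxiliary vertices, and let $Y$ be the union
of the $Y_h$. By Lemma \ref{L2} (b) and compatibility, we have
$\dim Y\leq2r+1$, and $B^0_h\cap B^0_{h'}=Y_h\cap Y_{h'}$ for
$h\neq h'$.

We first embed $U$ in $\RR^d$. As $d-2\geq2\dim Y+1$, we can embed $Y$
linearly in a $(d-2)$-simplex $\Gamma\subseteq\RR^d$. Choose
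$d$-simplices $\Gamma_h$ which have $\Gamma$ as a face and meet
pairwise only in $\Gamma$. Take a PL homeomorphism
$B^0_h\to\Gamma_h$. Since $d-1\geq2\dim Y+2$, Proposition \ref{P3}
applies in $\partial\Gamma_h$. So, extending by coning, we may assume
that our homeomorphism agrees on $Y_h$ with the chosen embedding of
$Y$.

Now triangulate $\partial\Gamma_h$ so that $Y_h$ is the carrier of an
induced subcomplex, and cone from an interior point. Move each boundary
vertex outside $Y_h$ halfway to this point. This defines a PL embedding
of $\Gamma_h$ in itself, which fixes $Y_h$ and sends all other points
into the interior. After composing with it, the maps on the $B^0_h$ fit
together to give a PL embedding of $U$.

By Proposition \ref{P4}, $U$ is an induced subcomplex of a
combinatorial $d$-sphere $X^0$. The frames have distinct supports, so
the number of vertices of $U$ is bounded in terms of $|{\cal F}|$ and
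$d$. Thus $U$ belongs to a finite list of isomorphism types, which does
not depend on $m$. Fixing one $X^0$ for each type, we get such a bound
for the number of vertices of $X^0$ also.

In $X^0$, subdivide each edge $(y,0)(y,m)$, $y\in{\cal F}$, into its
path. Let $X^1$ and $B^1_h$ be the resulting subdivisions of $X^0$ and
$B^0_h$. Then $\partial B^1_h=\partial B_h$. Form $X$ by replacing each
$B^1_h$ with $B_h$.

We have to check that $X$ is a simplicial complex. Let $\tau$ be an
interior face of $B_h$, where $h$ has index $k$. Then $\tau$ contains
an auxiliary vertex of $h$, or involves at least $k+2$ elements of the
support of $h$. So its vertex set is not a face of any other $B_{h'}$.
Suppose that it is a face of $X^1$. Its carrier in $X^0$ has the same
auxiliary vertices, and involves the same elements of ${\cal F}$. As
$U$ is induced, the carrier lies in $U$, and hence in $B^0_h$. So this
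face of $X^1$ lies in $B^1_h$. It is not in
$\partial B^1_h=\partial B_h$, and therefore it has been removed.

Thus $X$ is a simplicial complex. It is a PL sphere, since we have only
replaced balls by balls, and it satisfies (a). If a face of $X^1$ has
all its vertices in ${\cal F}\times[m]$, then its carrier is in $U$. So
it is either removed or lies in some $\partial B_h$. This gives (b).
\epf

Now let $t_1\geq t_2\geq\dots\geq t_{r+1}$ be positive integers. Let
${\cal F}$ be the disjoint union of sets
${\cal F}_1,\dots,{\cal F}_{t_1}$, each of size $u$. We call the sets
${\cal F}_l\times[m]$ the {\em blocks}. Each of them has $s=u(m+1)$
elements.

A {\em type} of index $k$, $1\leq k\leq r$, is a $(k+1)$-subset $T$ of
$\{1,\dots,t_k\}$ which is not contained in $\{1,\dots,t_{k+1}\}$. A
{\em transversal} of $T$ is a set consisting of one vertex from each of
the $k+1$ corresponding blocks. A {\em site} of type
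$T=\{l_0<\dots<l_k\}$ is a pair $(\varphi,a)$, where
$\varphi\colon I_k\to{\cal F}$ is an injection taking row $i$ into
${\cal F}_{l_i}$ for each $i$, and $a\in[m]^{I_k}$. The frame of this
site is $(\varphi,a+\Lambda_k)$, and we say that this frame also has
type $T$. The site marks the copy $A_a$ of $A$ in the ball of its
frame. The new sets of this copy are the transversals
$\{(\varphi(x),a_x):x\in e\}$, $e\in H_k$.

\begin{lemma}$\!\!\!${\bf .} \label{L4}
Given $t_1,\dots,t_{r+1}$ and $\delta>0$, there is a $u$ such that, for
every $m\geq1$, some set of sites has the following properties.
\begin{enumerate}
\item[{\rm (a)}] The set of their frames is compatible.
\item[{\rm (b)}] No two of the sites have a common new set.
\item[{\rm (c)}] Each type of index $k$ has at least
$(1-\delta)s^{k+1}/\binom{d+2}{k+1}$ sites in the set.
\end{enumerate}
\end{lemma}

\pf Let $N$ be the number of types. We choose $\gamma>0$ small, then
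$D$ large, and then $u$ large. Implied constants depend only on $d$ and
$N$.

Let $T$ be a type of index $k$. Every transversal of $T$ is a new set
of exactly
$$
R_k=|H_k|\,\big((u-1)(u-2)\cdots(u-q)\big)^{k+1}(m+1)^{q(k+1)}
=\Theta\big(s^{|I_k|-k-1}\big)
$$
sites. These sites have distinct frames. Indeed, $\varphi$ and the
transversal determine $e$ and $k+1$ coordinates of $a$, and these
coordinates determine $a$ within its coset. Select each frame of type
$T$ with probability $D/R_k$, independently for all frames and types. A
site is {\em selected} if its frame is. The {\em degree} of a
transversal is the number of selected sites having it as a new set.
This is a binomial random variable with mean $D$.

Call a selected site {\em bad} if
\begin{enumerate}
\item[(i)] one of its new sets has degree more than $(1+\gamma)D$, or
\item[(ii)] for some $k'$, the support of its frame shares at least
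$k'+2$ elements with the support of another selected frame of index
$k'$.
\end{enumerate}
The other selected sites are {\em good}.

Condition on the selection of a given site. By Chebyshev's inequality,
(i) has probability $O(1/(\gamma^2D))$. To estimate (ii), put
$v=|I_{k'}|$. A coset of $\Lambda_{k'}$ which meets $[m]^{v}$ has
$\Omega((m+1)^{k'+1})$ points in $\{-m,\dots,2m\}^{v}$. So there are
$O((m+1)^{v-k'-1})$ such cosets. There are $O(u^{v-k'-2})$ choices of
the injection in (ii). Multiplying these two numbers by $D/R_{k'}$, we
see that (ii) has probability $O(D/u)$, uniformly in $m$. So we may
assume that the site is bad with conditional probability at most
$\gamma$.

Write the number of good sites of type $T$ as $\mu_TDs^{k+1}/|H_k|$.
The expectation of $\mu_T$ is at least $1-\gamma$. By (i), we always
have $\mu_T\leq1+\gamma$. Some outcome has
$\sum_T\mu_T\geq N(1-\gamma)$, and then $\mu_T\geq1-2N\gamma$ for every
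$T$. Fix this outcome.

By (ii), the frames of the good sites form a compatible set. Suppose
that two good sites of type $T$ have two common new sets. These two
sets involve at least $k+2$ elements of ${\cal F}$. So the two sites
have the same frame, and therefore they coincide. Thus the good sites
of type $T$ are the edges of a linear $|H_k|$-uniform hypergraph on the
transversals of $T$, with maximum degree at most $(1+\gamma)D$. By
Proposition \ref{P5}, it has at least
$$
\frac{(1-\gamma)(1-2N\gamma)}{1+\gamma}\cdot\frac{s^{k+1}}{|H_k|}
$$
pairwise disjoint edges. Take these sites for every $T$. Different
types have no common transversal, so (b) holds. For small $\gamma$, so
does (c). \epf

\noindent {\bf The Construction\,:} Fix an integer $L\geq1$ and
$0<\delta<1$. Let $g\neq0$, let $\rho_k$ be as in (\ref{E2}), and put
$z_k=L\rho_k/\rho_1$. Thus $L=z_1\geq\dots\geq z_{r+1}=0$. Define
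$$
t_{r+1}=r,\qquad t_k=t_{k+1}+\lceil z_k-z_{k+1}\rceil
\quad(1\leq k\leq r).
$$
Then $t_k\geq r+z_k$ and $t_1\leq L+2r$. In particular, only finitely
many sequences $(t_k)$ occur as $g$ varies. Take $u$ from Lemma
\ref{L4}, and let $m\geq1$ be least such that
$$
s=u(m+1)\geq\frac{\rho_1}{(1-\delta)L}.
$$
Take the sites given by Lemma \ref{L4}, and let $X$ be the sphere which
Lemma \ref{L3} gives for their frames. Its number of vertices is at
most
\begin{equation} \label{E4}
\frac{L+2r}{(1-\delta)L}\,\rho(g)+c,
\end{equation}
where $c$ depends only on $d$, $L$ and $\delta$.

Since $\binom{t}{k}\geq(t-k+1)^k/k!$ for $t\geq k$, the number of types
of index $k$ is
$$
\sum_{t=t_{k+1}}^{t_k-1}\binom{t}{k}
\;\geq\;\int_{z_{k+1}}^{z_k}\frac{z^k}{k!}\,dz
\;=\;\frac{z_k^{k+1}-z_{k+1}^{k+1}}{(k+1)!}.
$$
Also $(1-\delta)s^{k+1}\geq(\rho_1/L)^{k+1}$. So the number of sites of
index $k$ is at least
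$$
\frac{\rho_k^{\,k+1}-\rho_{k+1}^{\,k+1}}{(k+1)!\binom{d+2}{k+1}}=g_k .
$$
Keep exactly $g_k$ of them, for each $k$.

We claim that no new set is a face of $X$. Suppose that a transversal
of a type $T$ of index $k$ is a face. By Lemma \ref{L3} (b), it lies in
the ball of a frame, say of type $T'$ and index $k'$. By Lemma
\ref{L2} (b), it misses a row, so $T$ is a proper subset of $T'$. Then
$k'\geq k+1$, and
$T\subseteq\{1,\dots,t_{k'}\}\subseteq\{1,\dots,t_{k+1}\}$. This
contradicts the definition of a type.

Now perform surgery at the sites which we kept, one frame after
another. A surgery removes only the facets of its own copy of $A$. So
the remaining copies, and the balls of the frames not yet treated, are
still subcomplexes. A face created at a site of type $T$ meets exactly
the blocks of $T$. If it is a transversal of some type, it is therefore
a new set of that site. By Lemma \ref{L4} (b), the new sets of the
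remaining sites are still non-faces. Hence Lemma \ref{L1} applies at
every step. By Lemma \ref{L2} (d), we end with a combinatorial
triangulation of $M^d(g)$, on the vertex set of $X$.

\medskip

In (\ref{E4}), $L$ may be arbitrarily large and $\delta$ arbitrarily
small. On the other hand, $\beta_k(M^d(g))=g_k$ for $k\leq r$, so
Proposition \ref{P2} gives the matching lower bound. We have proved\,:

\begin{theo}$\!\!\!${\bf .} \label{T1}
Let $r\geq1$ and $d\geq4r+5$. Then
$$
\nu\big(M^d(g)\big)=(1+o(1))\,\rho(g)\qquad\mbox{as }\;
g_1+\dots+g_r\to\infty,
$$
and this value is attained by combinatorial manifolds.
\end{theo}

Take $r=k$ and $g_1=\dots=g_{k-1}=0$. Vertices can always be added by
starring facets, so we get\,:

\begin{theo}$\!\!\!${\bf .} \label{T2}
Let $k\geq1$ and $d\geq4k+5$. Then
$$
\lim_{g\to\infty}
\frac{\nu\big((S^k\times S^{d-k})^{\#g}\big)^{k+1}}{g}
=(d+2)(d+1)\cdots(d+2-k).
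$$
K\"{u}hnel's inequality $(\ref{E1})$ is asymptotically sharp\,: as
$n\to\infty$, the largest $k$th Betti number of an $n$-vertex
triangulated $d$-manifold is
$$
(1-o(1))\,\binom{n-d+k-2}{k+1}\Big/\binom{d+2}{k+1}.
$$
\end{theo}

For an $n$-vertex triangulated $d$-manifold $X$, put
$b_k(X)=(k+1)!\binom{d+2}{k+1}\beta_k(X)/n^{k+1}$. Asymptotically, this
is the ratio of $\beta_k(X)$ to the largest value allowed by
(\ref{E1}).

\begin{theo}$\!\!\!${\bf .} \label{T3}
Let $d\geq4r+5$. A vector $(b_1,\dots,b_r)$ of non-negative real
numbers is the limit of $(b_1(X),\dots,b_r(X))$, along some sequence of
triangulated $d$-manifolds with $n\to\infty$, if and only if
$$
b_1+\Big(b_2+\big(b_3+\cdots+
(b_{r-1}+b_r^{\,r/(r+1)})^{(r-1)/r}\cdots\big)^{3/4}\Big)^{2/3}\leq1 .
$$
\end{theo}

\pf By (\ref{E2}), the left side, evaluated at $(b_1(X),\dots,b_r(X))$,
is $\rho(\beta_1,\dots,\beta_r)^2/n^2$. So the condition is necessary
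by Proposition \ref{P2}. Conversely, suppose that it holds. For a large
integer $N$, put
$g_k=\lfloor b_kN^{k+1}/((k+1)!\binom{d+2}{k+1})\rfloor$. Then
$\rho(g)\leq N$. By Theorem \ref{T1}, and starring facets if necessary,
$M^d(g)$ has a triangulation with $(1+o(1))N$ vertices. These
triangulations have the required limit. \epf

For example, when $d\geq13$, the only asymptotic constraint on the
first two Betti numbers is $b_1+b_2^{2/3}\leq1$.

\begin{remark}$\!\!\!${\bf .} \label{R1}
{\rm A fixed additional summand costs a bounded number of vertices, and
does not decrease $\beta_1,\dots,\beta_r$. So Theorem \ref{T1} also
holds for $M_0\#M^d(g)$, where $M_0$ is any fixed combinatorial
$d$-manifold. In particular, it holds for the connected sums of twisted
$S^{d-1}$-bundles over the circle, when $d\geq9$.}
\end{remark}

Two questions are left open by this construction. First, it does not
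cover the dimensions $2k+1\leq d\leq4k+4$, nor the corresponding
inequality for the middle Betti number when $d=2k$. Secondly, it does
not give equality in (\ref{E1}). In the triangulations of Theorem
\ref{T2}, all but a vanishing proportion of the $(k+1)$-sets of
vertices are faces, but we do not claim that these triangulations are
$(k+1)$-neighborly or tight. We do not know whether, for some
$k\geq2$, equality holds in (\ref{E1}) for infinitely many manifolds of
one dimension.

\end{document}
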